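\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\lab}[1]{\langle #1\rangle}

\title{Imitating Markov switching of primitives by robust chaos in a network of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that a mixture of RNN experts can imitate Markov switching among $m$ primitive patterns by deterministic chaos, for unlimited time, with a number of neurons that is linear in $m$ and independent of the accuracy.
For any positive transition matrix and any $\eta>0$, we give explicit weights for which every sequence of $n$ primitives has its target probability up to a factor $e^{\pm\eta n}$.
The dynamics has exactly one expanding direction, and its Lyapunov exponent is within $\eta$ of the entropy rate.
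These properties survive all weight errors and noise of inverse polynomial size, and the number of weights, of order $m^2$, is optimal at this precision.
We also show that fitting the training sequences cannot by itself determine the transition probabilities, and that forbidden transitions can be made rare but cannot in general be excluded.
\end{abstract}

\section{Introduction}

A recurrent neural network (RNN) running in closed loop is a deterministic system, whereas many behaviors consist of familiar patterns joined in an unpredictable order.
Chaos can reconcile the two, because it gradually brings fine details of the initial state into view.
Tani and Fukumura \cite{TF} observed that a trained RNN can reproduce a stochastic grammar in this way.

Namikawa and Tani \cite{NT} extended the idea to compositions of continuous patterns.
In their simulations, expert RNNs acquired the primitives and a chaotic gating network switched among them with roughly the right probabilities.
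They also found that success depends on a balance between data and network size, and that a few learning steps can separate chaos from a limit cycle.
Later studies applied such chaos to robot behavior \cite{NNT}, to switching rules designed in reservoirs \cite{INK}, and to probabilistic sampling \cite{TT}.
The evidence in these studies is numerical.
Other work on RNNs that generate Markov processes supplies the randomness from outside, by sampling the output \cite{SC} or by injecting noise \cite{Torre}.

There are two relevant lines of theory.
Kalman \cite{Kalman} represented a finite Markov chain by a piecewise linear map (see also \cite{OK}), and piecewise affine maps can be run on networks that contain discontinuous threshold units \cite{Carm}.
For smooth networks, Vakulenko \cite{Vak} and Hart, Hook and Dawes \cite{HHD} showed that sufficiently large networks reproduce structurally stable dynamics up to topological equivalence.
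Together with the statistical stability of hyperbolic systems \cite{OW}, this makes imitation by some large network plausible.
However, topological equivalence does not control probabilities, and universal approximation lets the network grow as the error shrinks.

The difficulty for a small smooth network lies at the switching boundaries.
Rounding off the jumps of Kalman's map creates folds, and a fold can carry a stable periodic orbit.
The rounded regions cannot be ignored however thin they are, because a typical orbit eventually enters them.

In this paper we construct a network, in the architecture of \cite{NT}, that remains expanding at the boundaries.
We place Kalman's map on a closed polygon and give it a small forward jump at each boundary, so that the soft-max gate adds to the expansion there.
To our knowledge this gives the first guarantee for the switching probabilities of a smooth deterministic RNN that holds for all time with a size independent of the accuracy.
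We use two standard tools: estimating volumes by expansion rates in an invariant cone field, as in \cite{BR}, and obtaining polynomials from finite differences of sigmoids \cite{Mh}.
The weights are computed from the transition matrix, and we make no claim that gradient descent finds them.

\section{Model}

\subsection{Closed-loop dynamics}

We take the model of \cite{NT} with feedback delay one.
Each of $N$ experts, indexed by $b$, evolves by
\begin{gather*}
u^b_{n+1}=(1-\epsilon)u^b_n+\epsilon\,(W_1^bx_{n+1}+W_2^bc^b_n),\\
c^b_n=\tanh(u^b_n+v_1^b),\qquad y^b_n=\tanh(W_3^bc^b_n+v_2^b),
\end{gather*}
and the gating network evolves by
\begin{gather*}
u_{n+1}=(1-\epsilon^g)u_n+\epsilon^g(W_1g_n+W_2x_n+W_3c_n),\\
c_n=\tanh(u_n+v_1),\qquad g_n=\operatorname{softmax}(W_4c_n+v_2).
\end{gather*}
The output $y_n=\sum_b g_{n,b}\,y^b_n\in\mathbb R^d$ is fed back as $x_{n+1}=y_n$.
The time constants $\epsilon,\epsilon^g\in(0,1]$ are given.
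The state is $(u_n,(u^b_n)_b,x_n)$.
We count biases among the weights, and call the components of $W_4c_n+v_2$ the logits.

A \emph{$\rho$-perturbation} changes each weight by at most $\rho$ and adds an error of at most $\rho$ to each state variable, at every step.
The changes may vary arbitrarily with time but do not depend on the initial state.
This covers rounding of the weights, drift, and every realization of bounded noise that is independent of the initial state.

\subsection{Target time series}

There are $m\ge2$ primitives $\pi^j=(\pi^j_0,\dots,\pi^j_{L-1})$, with $\pi^j_\tau\in(-1,1)^d$.
They are concatenated according to a Markov chain with transition matrix $P$, smallest entry $P_{\min}>0$ and entropy rate $h$.
Primitives may coincide, so hidden Markov switching is included.
Chains with zero entries are treated in Section~\ref{sec:stab}.
For a word $w=w_0\cdots w_{n-1}$ put
\[
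P_i(w)=P_{iw_0}P_{w_0w_1}\cdots P_{w_{n-2}w_{n-1}}.
\]

\subsection{Measures of imitation}

Each expert $b$ carries a label $\lab b\in\{1,\dots,m\}$.
Block $k$ consists of the times $kL,\dots,kL+L-1$.
Its \emph{winner} is the gate with the largest logit at time $kL$, with ties broken by a fixed rule, and $s_k$ is the label of the winner.
Given $\eta>0$, the block is \emph{accurate} if $|y_{kL+\tau}-\pi^{s_k}_\tau|_\infty\le\eta$ for all $0\le\tau<L$.

For a set $\Omega_i$ of initial states, $Q_i(w)$ is the fraction of its volume on which $s_0\cdots s_{n-1}=w$.
We write $\sigma_1(n)\ge\sigma_2(n)$ for the two largest singular values of the Jacobian of the state after $n$ blocks with respect to the initial state.

\section{Construction of the network}

The following theorem is our main result.

\begin{theorem}\label{main}
For each $L\ge1$ there is a constant $C$ with the following property.
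Let $\eta\in(0,1)$, and let $\Lambda$ be an upper bound for $d$, $1/P_{\min}$, $1/\eta$, $1/\epsilon$, $1/\epsilon^g$ and $1/(1-\max_{j,\tau}|\pi^j_\tau|_\infty)$.
There is a network with $4(m+1)$ experts of $3L$ context neurons each, a gating network of $68(m+1)+3L$ context neurons, and weights bounded by $\Lambda^C$.
There are also open sets $\Omega_1,\dots,\Omega_m$ of initial states, each bounded by $\Lambda^C$ and containing a cube of side $\Lambda^{-C}$.
For every $\Lambda^{-C}$-perturbation of this network and every $i$, the following hold.
\begin{enumerate}
\item[(a)] For every $n\ge1$ and every word $w$ of length $n$,
\[
e^{-\eta n}P_i(w)\le Q_i(w)\le e^{\eta n}P_i(w).
\]
\item[(b)] For almost every initial state in $\Omega_i$, the inaccurate blocks have upper density at most $\eta$, and every limit point of $\frac1n\log\sigma_1(n)$ is within $\eta$ of $h$.
\item[(c)] For every initial state in $\Omega_i$ and every $n$,
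\[
\sigma_1(n)\ge\Lambda^{-C}(1+\Lambda^{-C})^n,\qquad \sigma_2(n)\le\Lambda^{C}(1-\Lambda^{-C})^n.
\]
\item[(d)] Every word $w$ of length $n$ is generated from some state in $\Omega_i$ with all $n$ blocks accurate and with $\sigma_1(n)\le\Lambda^Ce^{\eta n}/P_i(w)$.
Every state in $\Omega_i$ that generates $w$ has $\sigma_1(n)\ge\Lambda^{-C}e^{-\eta n}/P_i(w)$.
\end{enumerate}
\end{theorem}

Note that $\Lambda\ge m\ge2$.
The proof uses small parameters
\[
\kappa\gg J\gg\xi\gg K^{-1}\gg\lambda\gg\delta\gg\rho,
\]
chosen in this order.
Each is a negative power of $\Lambda$, with an exponent that is large in terms of $L$ and the earlier exponents.
For one of these parameters, say $\xi$, the symbol $O(\xi)$ hides a factor bounded by a power of $\Lambda$ that depends only on $L$ and on the exponents chosen before $\xi$.

\subsection{Preliminary construction: a gated map on a polygon}

Let $N=4(m+1)$, with indices taken modulo $N$, and let $e_a$ be the standard basis of $\mathbb R^N$.
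Put $T_a=e_{a+1}-e_a$.
The edges $E_a=\{e_a+tT_a:0\le t\le1\}$ form a closed polygon.
We use the norm
\[
\|v\|=\max\Big\{\sum_bf_bv_b:\ |f_b|\le1,\ |f_{b+1}-f_b|\le1\text{ for all }b\Big\}.
\]
It lies between the $\ell^\infty$ and $\ell^1$ norms.
Testing with the values $-1,0,1$ at $a-1,a,a+1$ gives
\begin{equation}\label{norm}
\|\alpha T_{a-1}+\alpha'T_a\|=\alpha+\alpha'\qquad(\alpha,\alpha'\ge0).
\end{equation}

Gate $b$ will send the state to edge $E_b$.
Its label $\lab b$ is the residue of $b$ modulo $m+1$ if this is nonzero.
The four remaining gates are called \emph{hubs} and have label $1$.
Write $a^*=(m+1)a$.
The gates $a^*,a^*+1,\dots,a^*+m+1=(a+1)^*$ are called \emph{active on $a$}; the first and the last are hubs.
For $b$ active on $a$ define
\[
q_{ab}=\begin{cases}2\kappa&\text{if $b$ is a hub},\\(1-2\kappa)P_{\lab a\lab b}&\text{otherwise}.\end{cases}
\]
Then $2\kappa\le q_{ab}\le P_{\lab a\lab b}$.
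Define breakpoints by $\theta_{a,1}=\kappa$ and $\theta_{a,j+1}=\theta_{a,j}+q_{a,a^*+j}$ for $1\le j\le m$, so that $\theta_{a,m+1}=1-\kappa$.

We define linear functionals $\ell_b$ by their values at the vertices.
For $0\le j\le m+1$ set
\[
\ell_{a^*+j}(e_a)=-\sum_{k=1}^{j}\theta_{a,k},\qquad
\ell_{a^*+j}(e_{a+1})=-\sum_{k=j+1}^{m+1}(1-\theta_{a,k}),
\]
and set all other values to $-(m+2)$.
The only value prescribed twice is $\ell_{a^*}(e_a)$, which is $0$ both times.
Every other $\ell_b(e_a)$ is at most $-\kappa$.
On $E_a$ we have
\begin{equation}\label{diff}
(\ell_{a^*+j}-\ell_{a^*+j-1})(e_a+tT_a)=t-\theta_{a,j}\qquad(1\le j\le m+1).
\end{equation}
Thus the active gates lead one after another as $t$ increases.

The prescribed values at $e_a$ belong to the arc of gates from $(a-1)^*$ to $(a+1)^*$, and they are at least $-(m+1)$.
Since there are four hubs, the arcs for $e_a$ and $e_{a+1}$ meet exactly in the gates active on $a$.
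A gate $b$ that is not active on $a$ therefore has value $-(m+2)$ at one end of $E_a$ and at most $-\kappa$ at the other.
Comparing it with the hub that has value $0$ at that other end gives
\begin{equation}\label{inactive}
\ell_b\le\max(\ell_{a^*},\ell_{(a+1)^*})-\kappa\quad\text{on }E_a.
\end{equation}

Next we define linear functionals $\phi_b$.
For $b=a^*+j$ with $1\le j\le m$, let $\phi_b$ on $E_a$ take the value $J$ at $t=\theta_{a,j}$ and $1-J$ at $t=\theta_{a,j+1}$.
For the hub $b=a^*$, let $\phi_b(e_a)=\frac12$ and $\phi_b(e_{a\pm1})=\frac12\pm\frac{1-2J}{2\kappa}$.
Set the remaining vertex values to $0$.
These prescriptions do not conflict, because $a^*$ repeats only when $a$ changes by a multiple of $4$.
For every $b$ active on $a$,
\begin{equation}\label{slope}
\phi_b(T_a)=(1-2J)/q_{ab}.
\end{equation}
At each breakpoint the outgoing gate has $\phi=1-J$ and the incoming gate has $\phi=J$.
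Finally, put
\[
F(z)=\sum_bg_b(z)F_b(z),\qquad F_b(z)=e_b+\phi_b(z)T_b,\qquad g(z)=\operatorname{softmax}(K\ell(z)).
\]
At a breakpoint, the outgoing branch stops at distance $J$ before a vertex and the incoming branch starts at distance $J$ after it.
This is the forward jump mentioned in the introduction.

\subsection{Realization by a mixture of RNN experts}

We use the norm $\max(\|z\|,|\zeta|_\infty)$ on pairs $(z,\zeta)$, and write $B=\{|\zeta|_\infty<1\}$.

\begin{lemma}\label{real}
There is a network of the size stated in Theorem~\ref{main}, with polynomial coordinates $(z,\zeta)$ of constant Jacobian determinant on its state space, such that the following hold on $\{\|z\|\le2\}\times B$ under every $\rho$-perturbation.
\begin{enumerate}
\item The map $\Phi_k$ that advances the state through block $k$ is within $K^{-20}$ in $C^1$ of $(z,\zeta)\mapsto(F(z),A\zeta)$. Here $A$ is diagonal with entries in $[0,1-1/\Lambda]$.
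\item The logits at the start of the block are within $K^{-20}$ of $K\ell(z)$ in $C^1$.
\item The output at step $\tau$ of the block is within $K^{-20}$ of $\sum_bg_b(z)\pi^{\lab b}_\tau$.
\end{enumerate}
The weights are bounded by a power of $\Lambda$. On this set, so are the coordinate change, its inverse and their derivatives.
\end{lemma}

\begin{proof}
Introduce a clock $r=(r_\tau)_{\tau\in\mathbb Z/L}$, and consider the system
\begin{equation}\label{ideal}
z'=z+r_{L-1}\big(F(z)-z\big),\qquad r'_\tau=S(r_{\tau-1}),
\end{equation}
where $S(r)=\frac12+\frac32(r-\frac12)-2(r-\frac12)^3$.
The points $0$ and $1$ are fixed by $S$, and $S'$ vanishes at both.
Started at $r^\circ=(1,0,\dots,0)$, the system holds $z$ for $L-1$ steps, then applies $F$, and the clock returns to $r^\circ$.

We have $F(z)-z=\sum_b(g_b-z_b)e_b+\sum_bg_b\phi_b(z)T_b$, and
\[
24pqs=(p+q+s)^3-(p+q-s)^3-(p-q+s)^3-(q+s-p)^3.
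\]
Hence, with $Z=(z,r)$, the system \eqref{ideal} has the form
\[
Z'=H_0(Z,g)+\sum_{i=1}^{8N+L}\mu_iH_i(Z,g)^3,\qquad g=g(z),
\]
where the $\mu_i$ are constant vectors, $H_0$ is an affine map and the other $H_i$ are affine functions.

The shifted potential $u+v_1$ obeys the same update rule as $u$ with the extra constant drive $v_1$.
So we may work with shifted potentials and use any drive that is affine in $c$ and $g$.
Take $N+L$ neurons and write their potentials as $\delta Y_0$.
For each $i\ge1$ take two more neurons, and write their potentials as $\delta Y_i$ and $2\delta Y_i+\delta^4\Delta_i$.
This makes $17N+3L=68(m+1)+3L$ neurons.
Denote their activities by $c_0$, $c_i$ and $\bar c_i$, and define
\[
Z=Y_0+\sum_{i\ge1}\mu_iY_i^3,\qquad
\hat Z=\frac{c_0}{\delta}+\sum_{i\ge1}\mu_i\frac{2c_i-\bar c_i}{2\delta^3}.
\]
Taylor's formula gives $c_i/\delta=Y_i+O(\delta^2)$ and $\hat Z=Z+O(\delta)$.
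These estimates, and those below, hold in $C^1$ wherever the variables are bounded by a fixed power of $1/\lambda$.

The vector $\hat Z=(\hat z,\hat r)$ is linear in the activities, so we can take the logits to be $K\ell(\hat z)$.
Let $\hat g$ be their soft-max.
For $i\ge0$, give the neurons with potential $\delta Y_i$ the drive
\[
\frac{1}{\epsilon^g}\Big(\delta H_i(\hat Z,\hat g)-(1-\epsilon^g)c_i\Big),
\]
and for $i\ge1$ give the second neuron of the pair twice this drive.
Then
\[
Y_i'=H_i(Z,g(z))+O(\delta),\qquad \Delta_i'=(1-\epsilon^g)\Delta_i.
\]
Thus $Z$ follows \eqref{ideal} up to $O(\delta)$.

Build each expert in the same way from a clock alone, using $3L$ neurons and $\epsilon$ in place of $\epsilon^g$.
Expert $b$ outputs $\tanh(\sum_\tau\hat r_\tau\operatorname{artanh}\pi^{\lab b}_\tau)$, where $\hat r$ is read from its own neurons.
All weights from $x$ are zero.

As coordinates take $z$ together with the vector $\zeta$ that collects
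\[
(r-r^\circ)/\lambda,\qquad \lambda Y_i\ \ (i\ge1),\qquad \Delta_i,\qquad \lambda x
\]
over all subnetworks.
This change is composed of invertible affine maps and the shears $Y_0\mapsto Z$, so its Jacobian determinant is constant.

Now follow one block.
The clock deviations start at $O(\lambda)$ and become $O(\lambda^2)$.
Hence $z$ is held up to $O(\lambda)$ and ends at $F(z)+O(\lambda)$, and the clock components of $\zeta$ end at $O(\lambda)$.
Up to $O(\delta)$, the new $Y_i$ and $x$ are functions of $z$ and the clocks whose $C^1$ bounds do not involve $\lambda$.
Their components of $\zeta$ therefore also end at $O(\lambda)$.
Each $\Delta_i$ is multiplied by $(1-\epsilon)^L$ or $(1-\epsilon^g)^L$.
A $\rho$-perturbation contributes a further $O(\rho)$ in $C^1$.
All errors are thus $O(\lambda)+O(\delta)+O(\rho)\le K^{-20}$.
\end{proof}

\subsection{Expansion across the switching boundaries}

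Define
\[
V_a=\{z:\|z-e_a\|<3J\},\qquad R_a=V_a\cup V_{a+1}\cup\{z:\operatorname{dist}(z,E_a)<\xi\}.
\]
By \eqref{norm}, and since nonadjacent edges are at least $\frac12$ apart, a point outside all the $V_a$ lies in at most one $R_a$.

For $z\in V_a$, the \emph{core} at $z$ is the set of nonnegative combinations of $T_{a-1}$ and $T_a$.
For $z\in R_a\setminus(V_a\cup V_{a+1})$, it is the set of nonnegative multiples of $T_a$.
The \emph{cone} at $(z,\zeta)$ consists of the tangent vectors $(v,\dot\zeta)$ such that
\[
\|v-\bar v\|\le\xi\|\bar v\|\ \text{ for some $\bar v$ in the core},\qquad |\dot\zeta|_\infty\le K^{-10}\|v\|.
\]
A regular $C^1$ curve is \emph{admissible} if its tangents lie in the cones.

Position along $R_a$ is measured by $t_a(z)=-z_{a-1}+z_{a+1}+2z_{a+2}$.
This functional satisfies $t_a(e_a)=0$ and equals $1$ on $T_{a-1}$, $T_a$ and $T_{a+1}$.
On $R_a$ it takes values in $[-12J,1+12J]$, and $t_a(v)=(1+O(\xi))\|v\|$ for cone vectors.
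Consequently,
\begin{equation}\label{length}
\text{an admissible curve in $R_a\times B$ has length at most $1+25J$.}
\end{equation}
A \emph{layer} is a set $\{z\in R_a:|t_a(z)-\theta_{a,j}|<\kappa J\}$.
Layers do not meet the sets $V_a$.

\begin{lemma}\label{step}
Let $(z,\zeta)\in R_a\times B$ be the state at the start of block $k$, and let $b$ be the winner.
Let $(v,\dot\zeta)$ be a nonzero cone vector, with image $(v',\dot\zeta')$ under $D\Phi_k$.
\begin{enumerate}
\item The gate $b$ is active on $a$, the next state lies in $R_b\times B$, and $(v',\dot\zeta')$ lies in its cone.
\item Always $\|v'\|\ge(1-3J)\|v\|/q_{ab}$.
\item If $z$ is in no layer, then $\|v'\|\le\|v\|/q_{ab}$, the block is accurate, and $DF(z)$ is within $K^{-10}$ of a map of rank one. If $z$ is in a layer, the next state is in no layer.
\item If the block is inaccurate, then $\|v'\|\ge e\|v\|/P_{\min}$.
\item Along an admissible curve in $R_a\times B$, the winner moves monotonically through $a^*,\dots,a^*+m+1$.
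\end{enumerate}
\end{lemma}

\begin{proof}
If a gate trails the largest $\ell_b(z)$ by $\kappa J/2$ or more, then dropping it from the soft-max changes $F$ and $DF$ by $O(Ke^{-K\kappa J/2})$.
The total effect of dropping all such gates is below $K^{-10}$.
In each of two cases we drop these gates and write $\tilde v$ for the image of $v$ under the derivative of the remaining map.

Suppose first that $z$ is in no layer.
Then one gate $b$, active on $a$, leads all others by $\kappa J/2$, and $\phi_b(z)\in[0,1]$.
In $V_a$ this gate is $a^*$, with $\phi_b=\frac12+O(J)$, and in $V_{a+1}$ it is $(a+1)^*$.
Elsewhere the claim follows from \eqref{diff} and \eqref{inactive}, because $z=e_a+t_a(z)T_a+O(\xi)$.
The remaining map is $F_b$.
It has rank one and sends $z$ into $E_b$, and $\tilde v=\phi_b(v)T_b$.
By \eqref{slope},
\begin{equation}\label{rate}
\phi_b(v)=(1-2J)(1+O(\xi))\,\|v\|/q_{ab}.
\end{equation}
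This also holds near a vertex, since the hub has the same slope on both adjacent edges.
The block is accurate by Lemma~\ref{real}.

Suppose next that $z$ is in the layer at $\theta_{a,j}$.
Let $b_-=a^*+j-1$ and $b_+=a^*+j$, and use subscripts $\pm$ for these two gates.
By \eqref{diff} and \eqref{inactive}, all other gates trail by at least $\kappa/2$.
The slopes \eqref{slope} are at most $1/(2\kappa)$, so $1-\phi_-(z)$ and $\phi_+(z)$ lie in $[J/3,2J]$.
With $\gamma=1/(1+e^{-K(\ell_+-\ell_-)})$, the remaining map is
\[
e_{b_+}-(1-\gamma)(1-\phi_-)T_-+\gamma\phi_+T_+.
\]
Its value is within $2J$ of $e_{b_+}$.
Differentiating gives
\begin{align*}
\tilde v={}&(1-\gamma)\phi_-(v)T_-+\gamma\phi_+(v)T_+\\
&+K\gamma(1-\gamma)\,(\ell_+-\ell_-)(v)\,\big[(1-\phi_-(z))T_-+\phi_+(z)T_+\big].
\end{align*}
Here \eqref{rate} holds for both gates, and $(\ell_+-\ell_-)(v)\ge\|v\|/2$ by \eqref{diff}.
All coefficients are positive, so $\tilde v$ lies in the core on $V_{b_+}$.

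Let $\omega\in\{\gamma,1-\gamma\}$ be the share of the winner $b$.
By Lemma~\ref{real}, $\omega\ge\frac13$.
From \eqref{norm},
\[
\|\tilde v\|\ge\omega\,\phi_b(v)+(1-\omega)\frac{KJ}{9}\|v\|\ge\phi_b(v),
\]
because $KJ/9\ge1/\kappa\ge\phi_b(v)/\|v\|$.
If the block is inaccurate, then $1-\omega\ge\eta/4$.
In that case $\|\tilde v\|\ge KJ\eta\|v\|/36\ge3\|v\|/P_{\min}$.

In both cases the actual next value of $z$ is within $2K^{-10}<\xi$ of the value of the remaining map.
It therefore lies in $R_b$, and in the second case in $V_{b_+}\subset R_{b_-}\cap R_{b_+}$.
The vector $\tilde v$ belongs to the core there.
Since $q_{ab}\le1-P_{\min}$, we have $\|\tilde v\|\ge\|v\|$, and so
\[
\|v'-\tilde v\|\le2K^{-10}\|v\|\le\xi\|\tilde v\|.
\]
Together with \eqref{rate}, this gives the stated bounds on $\|v'\|$, and in particular $\|v'\|\ge\|v\|$.
Moreover,
\[
|\zeta'|_\infty\le1-\Lambda^{-1}+K^{-20}<1,\qquad
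|\dot\zeta'|_\infty\le\big((1-\Lambda^{-1})K^{-10}+K^{-20}\big)\|v\|\le K^{-10}\|v'\|.
\]
This proves assertions 1--4.

The winner is locally constant except at a tie.
A tie can occur only in a layer, between $b_-$ and $b_+$.
There the difference of the actual logits has derivative at least $(K/2-2K^{-20})\|v\|>0$ along the curve.
This proves assertion 5.
\end{proof}

\subsection{Stochastic switching of the primitives}

\begin{proof}[Proof of Theorem~\ref{main}]
In the coordinates of Lemma~\ref{real}, let
\[
\Omega_i=\{(e_i+tT_i+o,\ \zeta):\ 0<t<1,\ o_{i+1}=0,\ \|o\|<\xi,\ \zeta\in B\}.
\]
This open set lies in $R_i\times B$ and has the required size.
It is a product of admissible unit segments parametrized by $t$, and volume is a constant multiple of the product measure.
By Fubini's theorem it suffices to work on one segment, with $t$ uniform.

Let $G_n(t)$ be the norm of the image of the tangent $(T_i,0)$ after $n$ blocks.
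Put $p_n(t)=P_i(s_0\cdots s_{n-1})$.
For a sequence of gates $\beta=b_0\cdots b_{n-1}$, each active on its predecessor, put $q(\beta)=\prod_kq_{b_{k-1}b_k}$, where $b_{-1}=i$.
Let $\lab\beta$ be its word of labels, and let $I_\beta$ be the set of $t$ whose winners are $\beta$.

\emph{Upper bound in (a).}
By induction on $n$, using assertions 1 and 5 of Lemma~\ref{step}, $I_\beta$ is an interval, possibly empty.
Its image after $n$ blocks is an admissible curve in $R_{b_{n-1}}\times B$.
Hence \eqref{length} and assertion 2 give
\begin{equation}\label{vol}
\int_{I_\beta}G_n\,dt\le1+25J,\qquad |I_\beta|\le(1+25J)(1-3J)^{-n}q(\beta).
\end{equation}
For each $a$ and $j$, the sum of $q_{ab}$ over active gates $b$ with label $j$ is at most $P_{\lab aj}+4\kappa\le(1+4\kappa\Lambda)P_{\lab aj}$.
Summing \eqref{vol} over all $\beta$ with $\lab\beta=w$ shows that
\begin{equation}\label{dom}
\Pr(s_0\cdots s_{n-1}=w)\le e^{\sqrt\kappa\,n}P_i(w).
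\end{equation}

\emph{Lower bound in (a).}
Call an admissible curve in $R_a\times B$ \emph{full} if $t_a$ takes every value in $[\kappa/2,1-\kappa/2]$ on it.
The initial segment is full.
Given a full curve and $1\le j\le m$, consider its part on which
\[
\theta_{a,j}+\kappa J\le t_a\le\theta_{a,j+1}-\kappa J.
\]
This part avoids the layers, and its winner is $b=a^*+j$.
Along it, $\phi_b$ runs from below $2J$ to above $1-2J$, so its image is full in $R_b\times B$.

Repeating this for the letters of $w$, we obtain an interval of $t$ that generates $w$ without using a hub or a layer.
Its final image has length at least $1-2\kappa$.
By assertion 3, all $n$ blocks are accurate on this interval, and
\begin{equation}\label{fit}
G_n\le(1-2\kappa)^{-n}/P_i(w).
\end{equation}
The interval therefore has length at least $(1-2\kappa)^{n+1}P_i(w)$.
This and \eqref{dom} prove (a).

\emph{Proof of (c) and (d).}
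We have $\|DF\|\le K^2$ on every $R_a$.
By assertion 3, at least one of any two consecutive blocks starts outside the layers.
The Jacobian $\mathcal D$ of the two blocks can therefore be written as
\[
\mathcal D=\operatorname{diag}(\Gamma,A^2)+\mathcal E,\qquad \operatorname{rank}\Gamma\le1,\quad\|\Gamma\|\le2K^4,\quad\|\mathcal E\|\le2K^{-8}.
\]
Let $\hat v$ be the unit tangent to the transported segment, and use a subscript $z$ for $z$-components.
Since $\hat v$ is expanded, $\|\Gamma\hat v_z\|\ge\frac12$.
Define a linear functional $\chi$ by $\Gamma X_z=\chi(X)\Gamma\hat v_z$.
Then $\|\chi\|\le4K^4$.
The $\zeta$-component of $\hat v$ is at most $K^{-10}$, so
\[
\|\mathcal D(X-\chi(X)\hat v)\|\le\big((1-\Lambda^{-1})^2+4K^{-6}+10K^{-4}\big)\|X\|\le(1-\Lambda^{-1})\|X\|.
\]

Apply this splitting to the remainder after each pair of blocks.
The Jacobian of $2n$ blocks becomes the sum of two maps.
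One has norm at most $(1-\Lambda^{-1})^n$.
The other has its range in the transported tangent line, and its norm is at most
\[
\sum_{k<n}4K^4(1-\Lambda^{-1})^k\,G_{2n}/G_{2k}\le4K^4\Lambda\,G_{2n}.
\]
An odd final block, the change of norm and the change of coordinates each cost at most a power of $\Lambda$.
Hence $\sigma_2(n)$ satisfies the bound in (c), and
\begin{equation}\label{sing}
\Lambda^{-C}G_n\le\sigma_1(n)\le\Lambda^CG_n.
\end{equation}
Assertion 2 gives $G_n\ge(1-3J)^n/p_n\ge(1+P_{\min}/2)^n$.
This completes (c), and with \eqref{fit} it gives (d).

\emph{Proof of (b).}
For each $a$ we have $\sum_b(q_{ab}P_{\lab a\lab b})^{1/2}\le1+2\sqrt{2\kappa}$, where $b$ runs over the active gates.
By the Cauchy--Schwarz inequality and \eqref{vol},
\[
\int_0^1(G_np_n)^{1/2}dt\le2(1-3J)^{-n/2}\sum_\beta\big(q(\beta)P_i(\lab\beta)\big)^{1/2}\le2e^{3\sqrt\kappa\,n}.
\]
Markov's inequality and the Borel--Cantelli lemma now give
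\begin{equation}\label{excess}
\limsup_{n\to\infty}\frac1n\log(G_np_n)\le8\sqrt\kappa\quad\text{for almost every }t.
\end{equation}
Each block adds at least $-4J$ to $\log(G_np_n)$, by assertion 2.
Each inaccurate block adds at least $1$, by assertion 4.
So the inaccurate blocks have upper density at most $8\sqrt\kappa+4J\le\eta$.

It remains to compare $-\frac1n\log p_n$ with $h$.
Let $\mathsf h(j)$ be the entropy of row $j$ of $P$, and put $\psi=\sum_{k\ge0}P^k(\mathsf h-h)$.
Doeblin's contraction gives $|\psi|\le(\log m)/P_{\min}$.
The function
\[
\Xi(j,j')=-\log P_{jj'}-h+\psi(j')-\psi(j)
\]
has mean zero under each row of $P$.
Its bound $\Xi_0=1+\max|\Xi|$ is at most an absolute power of $\Lambda$.
By Azuma's inequality, the sum of $\Xi$ along $n$ steps of the chain exceeds $2\Xi_0\kappa^{1/4}n$ in modulus with probability at most $2e^{-2\sqrt\kappa\,n}$.
By \eqref{dom}, the same event for the network has probability at most $2e^{-\sqrt\kappa\,n}$, which is summable.
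The $\psi$ terms telescope, so almost surely
\[
\limsup_{n\to\infty}\Big|-\frac1n\log p_n-h\Big|\le2\Xi_0\kappa^{1/4}\le\eta/2.
\]
Combining this with \eqref{sing}, \eqref{excess} and $G_np_n\ge(1-3J)^n$ proves (b).
\end{proof}

\subsection{Summary of results}

One architecture of size linear in $m$ serves every positive transition matrix and every accuracy.
Greater accuracy requires only longer weights, of $O(\log\Lambda)$ bits each.
The probabilities of all words are controlled together, including those of rare words.

The network also uses essentially the least possible amount of chaos.
Ruelle's inequality \cite{Ruelle} states that, for a $C^1$ map and a compactly supported ergodic invariant measure, the entropy is at most the sum of the positive Lyapunov exponents.
Any network that generates switching of entropy rate $h$ under such a measure thus has positive exponents summing to at least $h$ per block.
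By (b) and (c), ours has a single positive exponent, which is within $\eta$ of this bound.

\section{Analysis and Discussion}

We now return to three issues raised in \cite{NT}: what the training data determine, how much memory is needed, and whether the chaos is stable.

\subsection{A problem in learning probabilities from fitted trajectories}

In \cite{NT}, each training sequence has its own adjustable initial state.
Theorem~\ref{main}(d) exposes a limitation of this freedom.
Take \emph{any} positive matrix $P'$ and build its network.
That one network reproduces every finite concatenation of primitives to within $\eta$ at every step, from a suitable initial state.
A small closed-loop training error is therefore compatible with arbitrarily wrong transition probabilities, however large the training set is.

The missing information is carried by the expansion rate.
By (d), the infimum of $\log\sigma_1(n)$ over the states in $\Omega_i$ that generate $w$ is $-\log P'_i(w)$, up to an error $\eta n+C\log\Lambda$.
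Within our family of networks, choosing the least chaotic fit is thus maximum likelihood estimation, up to this error.
Using the empirical transition frequencies gives the following guarantee.

\begin{corollary}
Suppose that the primitives are known and that $\mathcal T$ consecutive transitions of the chain are observed.
There is an absolute constant $C_0$ such that, if $0<p<1$ and
\[
\mathcal T\ge C_0P_{\min}^{-2}\eta^{-2}\log(\Lambda/p),
\]
then with probability at least $1-p$ the network built from the empirical transition matrix satisfies Theorem~\ref{main}(a) for the true matrix $P$, with $2\eta$ in place of $\eta$.
\end{corollary}

\begin{proof}
Below, $c>0$ denotes an absolute constant.
Each step enters a given state with conditional probability at least $P_{\min}$.
By Chernoff's bound, every state is left at least $P_{\min}\mathcal T/4$ times, except with probability $me^{-cP_{\min}\mathcal T}$.
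Successive departures from a state are independent and identically distributed.
After $n$ departures, a given empirical frequency differs from its mean by a factor outside $[e^{-\eta},e^{\eta}]$ with probability at most $2e^{-cP_{\min}\eta^2n}$.
Sum this over the $m^2$ entries and over $n\ge P_{\min}\mathcal T/4$.
For large $C_0$ the total failure probability is at most $p$.
On the remaining event, the empirical and true probabilities of each word of length $n$ differ by a factor of at most $e^{\eta n}$.
\end{proof}

A training set of fixed length therefore suffices for words of every length.

\subsection{Memory capacity required of the weights}

Fix $L$, $d$ and the time constants, and keep the primitives bounded away from $\pm1$.
Our network then has $O(m^2)$ weights.
For $P_{\min}\ge1/(2m)$, $\eta=m^{-6}$ and large $m$, it satisfies the hypothesis of the next proposition with a constant $\alpha$.
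Its number of weights is therefore optimal up to a constant factor among networks of polynomial precision.

\begin{proposition}
Let $m>32$ and $\alpha\ge1$, and fix an architecture with $\mathcal W$ weights.
Suppose that for every $P$ with $P_{\min}\ge1/(2m)$ there are labels, weights bounded by $m^\alpha$, and an open set $\Omega_1$ bounded by $m^\alpha$ and containing a cube of side $m^{-\alpha}$, such that
\[
Q_1(w)\le e^{n/m^6}P_1(w)
\]
for all $n$, all words of length $n$ and all $m^{-\alpha}$-perturbations.
Then $\mathcal W\ge c\,m^2/\alpha$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
In each row, choose the first $m-1$ entries among the multiples of $m^{-2}$ in $[1/(2m),1/m]$, and let the last entry complete the row.
This gives at least $(m/2)^{m(m-1)}$ matrices.
To each one associate its labels, its weights rounded to multiples of $m^{-\alpha}$, and a grid cube of side $m^{-\alpha}/2$ inside $\Omega_1$.
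The number of gates and the state dimension are at most $\mathcal W$, so there are at most $m^{O(\alpha\mathcal W)}$ such triples.
It suffices to show that distinct matrices have distinct triples.

Suppose that $P\ne P'$ share a triple.
Start the rounded network uniformly in the common cube.
For a constant $c_1$ independent of $n$, each word then has probability at most $c_1e^{n/m^6}(P_1(w)P'_1(w))^{1/2}$.
Let $M_{jk}=(P_{jk}P'_{jk})^{1/2}\ge1/(2m)$.
Every row sum of $M$ is at most $1$.
In a row where the matrices differ, the sum is
\[
1-\frac12\sum_k\Big(\sqrt{P_{jk}}-\sqrt{P'_{jk}}\Big)^2\le1-\frac{m^{-4}}8.
\]
So every row sum of $M^2$ is at most $1-m^{-5}/16$.
Summing over words yields
\[
1\le c_1e^{n/m^6}(1-m^{-5}/16)^{\lfloor n/2\rfloor},
\]
which fails for large $n$ because $m>32$.
\end{proof}

\subsection{Stability of the chaos and of the grammar}\label{sec:stab}

By Lemma~\ref{step}, the open set $\bigcup_aR_a\times B$ is mapped into itself, and every orbit in it has an exponentially growing tangent vector.
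This remains true throughout a neighborhood of the weights.
No stable limit cycle can appear in this set under a small change of weights, so the loss of chaos observed in \cite{NT} does not occur.
Noise is not needed to sustain the switching, and small bounded noise does not harm it.

Grammars with forbidden transitions can be imitated by a network of the same size, in the sense of Ornstein's $\bar d$ distance.
Let $P$ be irreducible and aperiodic, with zero entries allowed.
Two copies of the chain can be coupled, from any two starting states, so that the expected total number of disagreements is at most a finite constant $t_P$.

\begin{corollary}\label{dbar}
For $0<\alpha<1$, build the network for $P'_{jk}=(1-\alpha)P_{jk}+\alpha/m$ with $\eta=\alpha^2$.
For every $n$ and every $\Lambda^{-C}$-perturbation, the word $s_0\cdots s_{n-1}$ generated from $\Omega_i$ can be coupled with a word of law $P_i$ so that the expected fraction of disagreements is at most $2\alpha t_P$.
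\end{corollary}

\begin{proof}
We use the coupling argument of Marton \cite{Marton}.
By (a), the relative entropy of $Q_i$ with respect to $P'_i$ on words of length $n$ is at most $\alpha^2n$.
Let $d_k$ be the expected total variation distance between the conditional law of $s_k$ given the earlier symbols and row $s_{k-1}$ of $P$, where $s_{-1}=i$.
The chain rule and Pinsker's inequality give $\sum_{k<n}d_k\le n(\alpha+\alpha/\sqrt2)\le2\alpha n$.

Consider the process that follows $Q_i$ for $k$ symbols and $P$ afterwards.
The processes for $k$ and $k+1$ can be coupled with at most $t_Pd_k$ expected disagreements.
Adding these bounds over $k<n$ proves the claim.
\end{proof}

The networks in \cite{NT} occasionally violated their grammar.
The last proposition shows that, for some grammars, no amount of training can remove such errors from a robust generator.
It is an instance of the continuity argument that Lamport calls Buridan's principle \cite{Lamport}.

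\begin{proposition}
Suppose that for any two labels $i,i'$ there is at most one $j$ for which both $i\to j$ and $j\to i'$ are allowed.
Let a network of any size, started in a connected set $\Omega$, make only allowed transitions under every $\rho$-perturbation, for some $\rho>0$.
Then its unperturbed symbols $s_1,s_2,\dots$ are the same for all initial states in $\Omega$.
\end{proposition}

\begin{proof}
Suppose that, from some state in $\Omega$, gates $b$ and $b'$ with different labels tie for the largest logit in block $k\ge1$.
Let $b''$ be the unperturbed winner of block $k+1$.
Add a small positive amount to the output bias of either $b$ or $b'$ at time $kL$, and add $\rho$ to that of $b''$ at time $(k+1)L$.
If the first amount is small enough, $b''$ still wins by continuity.
Then $s_{k-1}\to\lab b\to\lab{b''}$ and $s_{k-1}\to\lab{b'}\to\lab{b''}$ are both allowed, a contradiction.
Hence all gates with the largest logit have the same label.
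So $s_k$ is locally constant on $\Omega$, and therefore constant.
\end{proof}

The four-state chain of overlapping pairs of fair coin tosses satisfies the hypothesis and has entropy rate $\log2$.
For this chain, a robust network started in a connected set cannot be both random and free of grammatical errors.
Theorem~\ref{main}(a) therefore cannot be extended to all chains with zero entries by robust networks of this kind, while Corollary~\ref{dbar} makes the errors as rare as desired.

\section{Conclusion}

We have proved that a mixture of RNN experts can imitate Markov switching of primitives by chaos for unlimited time and to any accuracy.
The number of weights has optimal order, the Lyapunov exponent is arbitrarily close to the least possible value, and both the chaos and the statistics persist under perturbation.
The result assumes primitives of a common length, unit feedback delay and bounded noise, and we have not optimized the constants.
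It remains open whether gradient descent, perhaps with a penalty on the expansion rate, can reach networks with these properties.

\end{document}
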